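\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\newtheorem{observation}[thm]{Observation}

\def\Real{{\mathbb{R}}}
\def\Int{{\mathbb{Z}}}
\def\Field{{\mathbb{F}}}
\def\Ex{{\mathbb{E}}}
\def\eps{\varepsilon}
\def\re{{\mathbf{e}}}
\def\rv{{\mathbf{v}}}
\DeclareMathOperator{\KL}{KL}

\begin{document}
\title{Bounded Hall ratio and logarithmic fractional chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $n$-vertex graph with bounded Hall ratio has fractional chromatic number
$O(\log n)$. We show that this bound is attained, even by triangle-free graphs
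with Hall ratio at most $4+\eps$. Hence the largest possible ratio of the two
parameters is $\Theta(\log n)$, which solves a problem of Dvo\v{r}\'ak, Ossona de
Mendez and Wu up to a constant factor. We also construct graphs with Hall ratio at
most $2+\eps$ and fractional chromatic number $\Omega(\log n/(\log\log n)^4)$.
\end{abstract}

\section{Introduction}
Let $v(G)$, $\alpha(G)$ and $\chi_f(G)$ denote the order, the independence number
and the fractional chromatic number of a graph $G$. The \emph{Hall ratio} of $G$ is
\[
\rho(G):=\max_{\emptyset\ne X\subseteq V(G)}\frac{|X|}{\alpha(G[X])}\,.
\]
Every graph satisfies $\rho(G)\le\chi_f(G)$, and Harris~\cite{bib:harris}
conjectured that $\chi_f(G)=O(\rho(G))$. Blumenthal, Lidick\'y, Martin, Norin,
Pfender and Volec~\cite{bib:blmnpv} disproved this by finding, for all large $P$,
graphs with $\rho(G)\le P$ and $\chi_f(G)\ge\exp(\ln^2(P)/5)$. Independently,
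Dvo\v{r}\'ak, Ossona de Mendez and Wu~\cite{bib:dow} showed that $\chi_f$ is
unbounded on graphs with Hall ratio at most $18$. Steiner~\cite{bib:steiner}
lowered this constant to $4+\eps$ and noted that his method gives $3+\eps$.
The values $3$ and $2+\eps$ have been announced by Rigaud and Walczak, and by Davies,
Hatzel and Yepremyan, respectively; see~\cite{bib:bint}. Graphs with Hall ratio at
most $2$ are bipartite.

How large can the gap be in terms of the number of vertices? If $v(G)=n$ and
$\rho(G)\le P\le n$, then at most $P$ vertices remain after a largest independent
set has been removed $\lceil P\ln(n/P)\rceil$ times. Thus
\begin{equation}\label{eq:greedy}
\chi_f(G)\le\chi(G)\le P\ln(n/P)+P+1 .
\end{equation}
The following problem was posed in~\cite{bib:dow}.

\begin{question}\label{q:dow}
What is the maximum $g(n)$ of $\chi_f(G)/\rho(G)$ over all $n$-vertex graphs $G$?
\end{question}

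It was shown in~\cite{bib:dow} that $\Omega(\log\log n)\le g(n)\le O(\log n)$.
Steiner~\cite{bib:steiner} improved the lower bound to
$\Omega(\log n/(\log\log n)^3)$, using graphs with Hall ratio $O((\log\log n)^2)$.
For graphs with bounded Hall ratio, the best lower bound on $\chi_f$ that we know of
is the bound of order $\log\log n$ from~\cite{bib:dow}. Our first result improves it
exponentially, with Hall ratio arbitrarily close to $2$.

\begin{thm}\label{thm:two}
There is $c>0$ such that for all $\eps\in(0,1)$ and $n\ge16$, some $n$-vertex graph
$G$ has $\rho(G)\le2+\eps$ and $\chi_f(G)\ge c\,\eps^4\ln n/(\ln\ln n)^4$.
\end{thm}

We have not seen the construction of Davies, Hatzel and Yepremyan, and only the
quantitative bound in Theorem~\ref{thm:two} is claimed as new. Our main result
reaches the order of magnitude of~\eqref{eq:greedy}.

\begin{thm}\label{thm:main}
For every $\eps>0$ there is $c>0$ such that for all $n$, some triangle-free
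$n$-vertex graph $G$ has $\rho(G)\le4+\eps$ and $\chi_f(G)\ge c\ln n$.
\end{thm}

This answers Question~\ref{q:dow} up to a constant factor, and it does so for every
prescribed bound $P\ge5$ on the Hall ratio.

\begin{cor}\label{cor:range}
We have $g(n)=\Theta(\log n)$. Moreover, uniformly for $5\le P\le n$, the maximum of
$\chi_f(G)$ over $n$-vertex graphs with $\rho(G)\le P$ is $\Theta(P\log(2n/P))$.
\end{cor}

Like the graphs in~\cite{bib:dow,bib:jss,bib:steiner}, which go back to a
construction of Pyber, R\"odl and Szemer\'edi~\cite{bib:prs}, our graphs consist of
independent sets of very different sizes and equal weights. The difference is that we
do not join these sets independently at random, but along a tower of lifts.
Building expanders by iterated lifts, using the local lemma and passing from
discrepancy to eigenvalues, is an idea of Bilu and Linial~\cite{bib:bl}. We add an
entropy argument showing that small sets stay sparse however high the tower is.
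We also use almost antipodal pairs in a cube, as in the graphs of Frankl and
R\"odl~\cite{bib:fr}.

Section~\ref{sec:def} collects the tools and constructs the towers. The results above
are proved in Section~\ref{sec:results}, and Section~\ref{sec:outro} describes what
remains open.

\section{Definitions and preliminaries}\label{sec:def}
We write $[k]:=\{1,\dots,k\}$. The \emph{density} of a subset $A$ of a finite set $Z$
is $|A|/|Z|$. A multigraph is \emph{$t$-orientable} if it has an orientation with all
out-degrees at most $t$. This is the case whenever it has no subgraph of minimum
degree greater than $t$. Throughout, $T:=36^6$.

\subsection{Fractional chromatic number}
By LP-duality, $\chi_f(G)$ is the maximum total weight of a non-negative weighting of
$V(G)$ in which every independent set has weight at most $1$. Adding isolated vertices
changes neither $\chi_f$ nor $\rho$. Our graphs will be partitioned into \emph{levels}
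$V_1,\dots,V_k$ with $|V_{b+1}|\ge2|V_b|$ for all $b<k$.

\begin{observation}\label{obs:levels}
Let $G$ be such a graph, and let $\eps\in(0,1)$.
\begin{enumerate}[(A)]
\item If $\sum_b|I\cap V_b|/|V_b|\le A$ for every independent set $I$, then
$\chi_f(G)\ge k/A$.
\item For every non-empty $X\subseteq V(G)$ there is $m\in[k]$ such that
$|X|\le2|V_m|/\eps$ and $X':=X\cap(V_m\cup\dots\cup V_k)$ has at least $(1-\eps)|X|$
vertices.
\end{enumerate}
\end{observation}
\begin{proof}
For (A), give each vertex of $V_b$ the weight $1/(A|V_b|)$. For (B), take the least
$m$ with $|V_m|\ge\eps|X|/2$, which exists since $|X|\le2|V_k|$. The earlier levels
have fewer than $\eps|X|$ vertices in total.
\end{proof}

\subsection{Product spaces}
We use Chernoff's bounds for sums of independent indicators and for hypergeometric
variables~\cite[Chapter~2]{bib:jlr}, and two further known results. The first follows
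by applying McDiarmid's inequality~\cite{bib:mcdiarmid} to the distance from a set.

\begin{fact}\label{fact:conc}
Any two sets of density at least $\tau$ in a product of $N$ finite sets are at Hamming
distance at most $\sqrt{2N\ln(1/\tau)}$.
\end{fact}

The second combines the two-function forms of the hypercontractive inequality and of
its reverse; see~\cite[Section~10.1]{bib:odonnell} and~\cite{bib:morss}. Here
$\|f\|_p:=(\Ex f^p)^{1/p}$.

\begin{fact}\label{fact:hyper}
Let $0<\eta\le1/4$. Let $x$ be uniform in $\{\pm1\}^N$, and let $x'$ agree with $x$ in
each coordinate independently with probability $\eta$. All non-negative functions
$f,f'$ on $\{\pm1\}^N$ satisfy
\[
\|f\|_{2\eta}\|f'\|_{2\eta}\le\Ex\left[f(x)f'(x')\right]\le\|f\|_{2-2\eta}\|f'\|_{2-2\eta}.
\]
In particular, if $f$ and $f'$ take values in $[0,1]$ and have means at least $\tau$,
then $\Ex[f(x)f'(x')]\ge\tau^{1/\eta}$.
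\end{fact}

We also need that small sets expand in powers of an odd cycle.

\begin{prop}\label{prop:cycle}
Let $\ell\ge3$ be odd and $\theta:=\ell/(\ell+1)$. If $P\subseteq\Int_\ell^r$ has
density $a>0$, then $P+\{\pm1\}^r$ has density at least $a^\theta$.
\end{prop}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $a_i$, $i\in\Int_\ell$, be
the densities of the slices of $P$ by the last coordinate, and let $M:=\max_i a_i/a$.
The $i$-th slice of $P+\{\pm1\}^r$ has density at least
$a_{i-1}^\theta+\max\{a_{i+1}^\theta-a_{i-1}^\theta,0\}$. The first terms sum to at
least $\ell a^\theta M^{\theta-1}$. Since $2$ generates $\Int_\ell$, the second terms
sum to at least $\max_i a_i^\theta-\min_i a_i^\theta\ge a^\theta(M^\theta-1)$. Finally,
\[
M^{\theta-1}+(M^\theta-1)/\ell\ge1+(\theta-1+\theta/\ell)\ln M=1.\qedhere
\]
\end{proof}

\subsection{Towers of lifts}
A \emph{bigraph on $Z$} is a bipartite multigraph $\Gamma$ whose sides are two copies
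$Z^-$ and $Z^+$ of $Z$. When we write an edge as $e=xy$, the end $x$ is in $Z^-$.
A \emph{$Q$-lift} of $\Gamma$ is a bigraph on $Z\times[Q]$ obtained by choosing a
permutation $\sigma_e$ of $[Q]$ for each edge $e=xy$, and replacing $e$ by the $Q$
edges joining $(x,l)$ to $(y,\sigma_e(l))$.

A non-negative weighting $w$ of the vertices and edges of $\Gamma$ is \emph{$t$-flat}
if $\sum_{e\ni x}w(e)\le w(x)$ for every vertex $x$, and $w(e)\le w(x)/t$ whenever
$x\in e$. Given a $Q$-lift and a function $f$ on its vertices, let
$f_x:=f(x,\cdot)\in\Real^Q$ and
\[
B_w(f):=\sum_{e=xy}w(e)\left(\langle f_x,f_y\circ\sigma_e\rangle
-\frac{\langle f_x,\mathbf1\rangle\langle f_y,\mathbf1\rangle}{Q}\right).
\]
Adding a constant vector to any $f_x$ does not change $B_w(f)$. Norms without a
subscript are Euclidean. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:lift}
If $Q\ge2000D^5$, then every bigraph with maximum degree at most $D$ has a $Q$-lift
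such that for all $t\in[D]$, all $t$-flat $w$ and all $f$,
\[
|B_w(f)|\le9t^{-1/6}\sum_x w(x)\|f_x\|^2 .
\]
\end{lemma}

A \emph{$Q$-tower} over a bigraph $\Gamma_0$ on $Z$ is a sequence
$\Gamma_0,\Gamma_1,\dots$ in which each member is a $Q$-lift of the previous one. So
$\Gamma_r$ is a bigraph on $Z_r:=Z\times[Q]^r$. For $i\le r$, every vertex or edge of
$\Gamma_r$ \emph{lies over} one of $\Gamma_i$, its \emph{projection}. The point of the
following proposition is that its constants do not depend on $r$.

\begin{prop}\label{prop:tower}
Let $\Gamma_0$ be a bigraph on $Z$ with maximum degree at most $D$, and let
$Q\ge2000D^5$. There is a $Q$-tower over $\Gamma_0$ with the following properties for
every $r$.
\begin{enumerate}[(A)]
\item Let $H\subseteq\Gamma_0$ have maximum degree at most $d\in[D]$, and let
$A,B\subseteq Z_r$. Let $f_0(x)$ be the density of $A^-\cup B^+$ among the vertices
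over $x\in V(\Gamma_0)$. If
\[
\sum_{xy\in E(H)}f_0(x)f_0(y)>3d^{5/6}v(H),
\]
then some edge of $\Gamma_r$ joins $A^-$ to $B^+$ and lies over an edge of $H$.
\item If every subgraph of $\Gamma_0$ with minimum degree at least $8$ has more than
$\delta|Z|$ vertices, then every subgraph of $\Gamma_r$ with at most
$\delta\exp(-16\ln^2Q)|Z_r|$ vertices is $T$-orientable.
\end{enumerate}
\end{prop}
\begin{proof}
We choose every lift according to Lemma~\ref{lem:lift}.

(A) For a vertex $x$ of $\Gamma_i$, let $f_i(x)$ be the density of $A^-\cup B^+$ among
the vertices of $\Gamma_r$ over $x$. Let $s_i:=Q^{-i}\sum f_i(x)f_i(y)$, where the sum
is over the edges $xy$ of $\Gamma_i$ that lie over $H$. We need $s_r>0$. In
$\Gamma_{i-1}$, give weight $1$ to the edges over $H$, weight $d$ to the vertices over
$H$, and weight $0$ to everything else. This weighting $w$ is $d$-flat. Viewing
$f_{i-1}$ as a function on $V(\Gamma_i)$, we get
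\[
|s_i-s_{i-1}|=Q^{-i}|B_w(f_i-f_{i-1})|\le9d^{5/6}\,Q^{-i}\sum_x(f_i(x)-f_{i-1}(x))^2,
\]
where $x$ runs over the vertices of $\Gamma_i$ that lie over $H$. Sum this over $i$.
By the orthogonality of martingale differences, the vertices over a fixed
$x_0\in V(H)$ contribute $9d^{5/6}(f_0(x_0)-f_0(x_0)^2)\le3d^{5/6}$. Hence
$s_r\ge s_0-3d^{5/6}v(H)>0$.

(B) Let $F\subseteq\Gamma_r$ have minimum degree at least $T$; in particular $T\le D$.
It suffices to show that $v(F)>\delta\exp(-16\ln^2Q)|Z_r|$. Choose an edge of $F$ and
then one of its ends uniformly at random, and let $\re_i$ and $\rv_i$ be their
projections to $\Gamma_i$. Define
\[
w_i(e):=\Pr[\re_i=e]\quad\text{and}\quad w_i(x):=\sum_{e\ni x}w_i(e)=2\Pr[\rv_i=x].
\]
If $x\in e$, then each vertex of $F$ over $x$ meets at least $T$ edges of $F$, and at
most one of them lies over $e$. So $w_i$ is $T$-flat. Let $\mathrm H$ denote entropy,
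and let $h_i:=\mathrm H(\re_i\mid\rv_i)\in[0,\ln D]$. We claim that for $i\in[r]$,
\begin{equation}\label{eq:step}
\ln Q-\mathrm H(\rv_i\mid\rv_{i-1})\le8(2+\ln Q)(h_{i-1}-h_i).
\end{equation}

Write $w:=w_{i-1}$, and ignore the vertices and edges of weight zero. Let $p_x$ be the
distribution of the last coordinate of $\rv_i$ given $\rv_{i-1}=x$, and let $p_{e,x}$
be its distribution given also $\re_{i-1}=e$. Once $\rv_i$ is known, $\re_i$ and
$\re_{i-1}$ determine each other. Therefore $h_{i-1}-h_i$ is the mutual information of
$\re_{i-1}$ and $\rv_i$ given $\rv_{i-1}$. As the relative entropy satisfies
$\KL(p\,\|\,p')\ge\|\sqrt p-\sqrt{p'}\|^2$, this gives
\[
h_{i-1}-h_i=\frac12\sum_e w(e)\sum_{x\in e}\KL(p_{e,x}\,\|\,p_x)
\ge\frac12\sum_e w(e)\sum_{x\in e}\|\sqrt{p_{e,x}}-\sqrt{p_x}\|^2 .
\]
Let $f_x$ be the component of $\sqrt{p_x}$ orthogonal to $\mathbf1$. For $e=xy$ we have
$p_{e,x}=p_{e,y}\circ\sigma_e$. The triangle inequality and Lemma~\ref{lem:lift} with
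$t=T$ now yield
\begin{align*}
4(h_{i-1}-h_i)&\ge\sum_{e=xy}w(e)\|f_x-f_y\circ\sigma_e\|^2\\
&=\sum_x w(x)\|f_x\|^2-2B_w(f)\ge\frac12\sum_x w(x)\|f_x\|^2=\Ex\|f_{\rv_{i-1}}\|^2 .
\end{align*}
Let $u$ be the uniform distribution on $[Q]$, and let
$c_x:=\langle\sqrt{p_x},\sqrt u\rangle\in[0,1]$. Then
$\|\sqrt{p_x}-\sqrt u\|^2=2(1-c_x)\le2(1-c_x^2)=2\|f_x\|^2$. The elementary inequality
$z\ln z-z+1\le(2+\ln Q)(\sqrt z-1)^2$ for $z\in[0,Q]$, applied to the entries of
$Qp_x$, gives
\[
\ln Q-\mathrm H(p_x)=\KL(p_x\,\|\,u)\le(2+\ln Q)\|\sqrt{p_x}-\sqrt u\|^2\le2(2+\ln Q)\|f_x\|^2 .
\]
Averaging over $x=\rv_{i-1}$ proves~\eqref{eq:step}.

Summing~\eqref{eq:step}, we obtain
$r\ln Q-\mathrm H(\rv_r\mid\rv_0)\le8(2+\ln Q)\ln D\le4\ln^2Q$. Let $S$ be the set of
values $x$ of $\rv_0$ with $\mathrm H(\rv_r\mid\rv_0=x)\ge r\ln Q-16\ln^2Q$. By Markov's
inequality, $\Pr[\rv_0\notin S]\le1/4$, so both ends of $\re_0$ are in $S$ with
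probability at least $1/2$. If $|S|\le\delta|Z|$, then $\Gamma_0[S]$ is $7$-orientable,
and this probability is at most $\sum_x7w_0(x)/T=14/T<1/2$. Hence $|S|>\delta|Z|$. Since
at least $Q^r\exp(-16\ln^2Q)$ vertices of $F$ lie over each $x\in S$, we are done.
\end{proof}

\section{Constructions}\label{sec:results}
In both constructions, a set $X$ determines a level $m$ through
Observation~\ref{obs:levels}, and the levels before $m$ can be discarded. The edges
of $G[X]$ well beyond level $m$ project to a small, and hence sparse, subgraph of a
member of a tower. The remaining edges are controlled by an extra adjacency condition.
In the first construction the levels grow so fast that this condition is needed
only at level $m$ itself.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\eps\in(0,1/2)$ and $k\ge2$. We construct a graph $G$ with
\[
\ln v(G)=O(\eps^{-4}k\ln^4k),\qquad\rho(G)\le2/(1-\eps)^2,\qquad\chi_f(G)\ge k/18,
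\]
where the implicit constant is absolute. The theorem follows by rescaling $\eps$,
taking $k:=\lfloor c'\eps^4\ln n/(\ln\ln n)^4\rfloor$ for a small $c'>0$, and adding
isolated vertices. (If this $k$ is less than $2$, an edgeless graph will do.)

Set $\eta:=\eps/(2T)$, $\tau:=k^{-2}$, $N:=\lceil4\eta^{-2}\ln k\rceil$ and
$\Sigma:=\Field_2^{\lceil4\log_2k\rceil+2}$. Greedily choose
$\xi_1,\dots,\xi_k\in\Sigma$ with first coordinate $1$ so that any at most five of them
are linearly independent. For $x\in\Omega:=\Sigma^N$ and $b\in[k]$, let
\[
y_b(x):=(\langle\xi_b,x_i\rangle)_{i\in[N]}\in\Field_2^N .
\]
Let $\bar x$ arise from $x$ by flipping the first coordinate of every $x_i$, so that
$y_b(\bar x)=y_b(x)+\mathbf1$. For uniformly random $x$, the vectors $y_b(x)$ are
uniform and $5$-wise independent.

Let $\Gamma_0$ be the bigraph on $\Omega$ in which $x^-$ and $x'^+$ are joined by
$d:=(7k^4)^6$ parallel edges if $x'_i\ne\bar x_i$ for at most $\eta N$ indices $i$, and
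are non-adjacent otherwise. Apply Proposition~\ref{prop:tower} with $D:=d|\Omega|$ and
$Q:=2000D^5$. The hypothesis of part (B) holds trivially for $\delta:=1/|\Omega|$. Let
$L$ be the least integer with $Q^L\ge(4/\eps)|\Omega|\exp(16\ln^2Q)$.

The levels of $G$ are $V_b:=Z_{bL}=\Omega\times[Q]^{bL}$ for $b\in[k]$. The
\emph{label} $x(v)$ of a vertex $v$ is its component in $\Omega$. For $b<c$, we join
$u\in V_b$ to $v\in V_c$ if $u^-$ is adjacent in $\Gamma_{bL}$ to the projection of
$v^+$, and
\begin{equation}\label{eq:side}
y_b(x(v))=y_b(x(u))+\mathbf1 .
\end{equation}
As $\ln Q=O(\eps^{-2}\ln^2k)$ and $L\ln Q=O(\ln^2Q)$, the order of $G$ is as promised.

\begin{claim}
$\rho(G)\le2/(1-\eps)^2$.
\end{claim}
\begin{proof}
Given $X$, take $m$ and $X'$ from Observation~\ref{obs:levels}. Let $S$ be the
projection of $X'\setminus V_m$ to $Z_{(m+1)L}$. Since
$2|S|\le(4/\eps)Q^{-L}|Z_{(m+1)L}|$, Proposition~\ref{prop:tower}(B) lets us orient
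$\Gamma_{(m+1)L}[S^-\cup S^+]$ with out-degrees at most $T$.

Choose $i\in[N]$ and $s\in\Field_2$ uniformly and independently. Call an edge with
labels $x,x'$ \emph{faulty} if $x'_i\ne\bar x_i$; this has probability at most $\eta$.
Call $v\in X'\setminus V_m$ \emph{spoiled} if a faulty edge leaves one of the two
copies of its projection; this has probability at most $2T\eta=\eps$. Let $I$ be the
set of all $v\in X'$ that are not spoiled and satisfy $\langle\xi_m,x(v)_i\rangle=s$.

By~\eqref{eq:side}, no edge of $G[I]$ meets $V_m$. Any other edge of $G[I]$ would
project to a faulty edge of the oriented graph, and one of its ends would be spoiled.
So $I$ is independent, and $\Ex|I|\ge(1-\eps)|X'|/2\ge(1-\eps)^2|X|/2$.
\end{proof}

\begin{claim}
$\chi_f(G)\ge k/18$.
\end{claim}
\begin{proof}
Let $I$ be independent. Let $F_b$ be the set of $x\in\Omega$ such that $I$ has density
at least $\tau$ among the vertices of $V_b$ labeled $x$. Let $P_b$ be the set of
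$\omega\in\Field_2^N$ such that $F_b$ has density at least $\tau$ in $y_b^{-1}(\omega)$.

If $b<c$ and $\omega\in P_b$, then $F_c$ has density less than $\tau$ in
$y_b^{-1}(\omega+\mathbf1)$. Indeed, suppose otherwise. The set
$y_b^{-1}(\omega+\mathbf1)$ is a product of $N$ sets, and it is the image of
$y_b^{-1}(\omega)$ under $x\mapsto\bar x$. So Fact~\ref{fact:conc} gives $x\in F_b$ and
$x'\in F_c$ such that $y_b(x')=y_b(x)+\mathbf1$ and $x^-x'^+\in E(\Gamma_0)$. Let $H$
consist of the $d$ edges between these two vertices. As $d\tau^2>6d^{5/6}$,
Proposition~\ref{prop:tower}(A), applied to $I\cap V_b$ and the projection of
$I\cap V_c$, yields an edge of $G[I]$, a contradiction.

Consequently, for a uniformly random $x\in\Omega$,
\[
\frac{|I\cap V_c|}{|V_c|}\le(c+1)\tau+
\Pr\left[y_c(x)\in P_c\text{ and }y_b(x)+\mathbf1\notin P_b\text{ for all }b<c\right].
\]
Let $p_b$ be the density of $P_b$, and let $s_c:=\sum_{b<c}p_b$. Given $y_c(x)$, the
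number of $b<c$ with $y_b(x)+\mathbf1\in P_b$ is a sum of $4$-wise independent
indicators. Its mean is $s_c$ and its fourth central moment is at most $s_c+3s_c^2$.
So the probability above is at most $p_c$, and at most $4p_c/s_c^2$ if $s_c\ge1$. For
each integer $i$, the values $p_c$ with $\lfloor s_c\rfloor=i$ sum to at most $2$. Hence
\[
\sum_c\frac{|I\cap V_c|}{|V_c|}\le k(k+1)\tau+2+\sum_{i\ge1}\frac8{i^2}<18,
\]
and Observation~\ref{obs:levels} applies.
\end{proof}
The two claims complete the proof of Theorem~\ref{thm:two}.
\end{proof}

\subsection{Levels growing by a constant factor}
For Theorem~\ref{thm:main}, consecutive levels must differ in size only by a constant
factor. We achieve this by superimposing about $\log_2k$ towers. The $j$-th tower
excludes independent sets that have density about $2^{-j}$ in many levels, and its
degrees depend on $j$ but not on $k$. All the towers share one cube of labels, which
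allows us to treat their sparse subgraphs simultaneously.

\begin{lemma}\label{lem:cube}
Let $0<\eta\le1/4$ and $0<\tau\le1/2$. Set $\gamma:=\tau^{1/\eta}$ and
$d:=\lceil(22/\gamma)^6\rceil$. Suppose that $N\ge(3/\eta)\ln(100/\gamma)$,
$q\ge\max\{2^N,d\}$ and $Q\ge2000(2d)^5$. Let $Z:=\{\pm1\}^N\times[q]$, and call the
component in $\{\pm1\}^N$ the label. There is a $Q$-tower over a bigraph on $Z$ such
that for every $r$:
\begin{enumerate}[(A)]
\item the labels of the ends of each edge of $\Gamma_r$ agree in at most $2\eta N$
coordinates;
\item if $A,B\subseteq Z_r$ have density at least $\tau$, then an edge of $\Gamma_r$
joins $A^-$ to $B^+$;
\item every subgraph of $\Gamma_r$ with at most $(4d)^{-1/\eta}\exp(-16\ln^2Q)|Z_r|$
vertices is $T$-orientable.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K(x,x')$ be the probability of $x'$ given $x$ in Fact~\ref{fact:hyper}. Let $R$ be
the random bigraph on $Z$ in which each $u\in Z^-$ and $v\in Z^+$, with labels $x$ and
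$x'$, are joined independently with probability $p_{uv}:=dK(x,x')/q$. All expected
degrees are $d$. We establish three properties of $R$.

First, for $A,B\subseteq Z$, the number of edges between $A^-$ and $B^+$ is more than
$\gamma d|Z|/4$ below its mean with probability at most
$\exp(-\gamma^2d|Z|/32)\le100^{-|Z|}$. So with probability at least $0.9$, this happens
for no pair $A,B$.

Second, let $\Gamma_0$ arise from $R$ by deleting the edges that violate (A) or meet a
vertex of degree greater than $2d$. The expected number of deleted edges is at most
$d|Z|(\exp(-\eta N/3)+2\exp(-d/3))\le0.03\gamma d|Z|$. So with probability at least
$0.8$, at most $\gamma d|Z|/4$ edges are deleted.

Third, let $S\subseteq V(R)$ have $s$ vertices, where $1\le s\le(4d)^{-1/\eta}|Z|$. Let
$\beta^\pm(x)$ be the density of $S$ among the $q$ vertices of $Z^\pm$ labeled $x$. For
$v\in S$, let $\beta(v)$ be the density corresponding to its side and label, and let
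$\phi(v):=2\beta(v)^{-1/4}\ge1$. By Fact~\ref{fact:hyper} and
$\frac34(2-2\eta)\ge1$,
\begin{align*}
\sum_{u\in S\cap Z^-}\sum_{v\in S\cap Z^+}p_{uv}\phi(u)\phi(v)
&=4d|Z|\cdot\Ex\left[\beta^-(x)^{3/4}\beta^+(x')^{3/4}\right]\\
&\le4d|Z|\left(s/|Z|\right)^{1/(1-\eta)}\le4ds\left(s/|Z|\right)^\eta\le s .
\end{align*}
Hence $\prod_{uv\in E(R[S])}\phi(u)\phi(v)$ has mean at most $\exp(s)\le3^s$. If $R[S]$
has minimum degree at least $8$, this product is at least $\prod_{v\in S}\phi(v)^8$. By
Markov's inequality, this has probability at most $\prod_{v\in S}(3\beta(v)^2/256)$.
The sum of the last bound over all non-empty $S\subseteq V(R)$ is
\[
\left(1+\sum_{i=1}^q\binom qi\left(\frac{3i^2}{256q^2}\right)^i\right)^{2^{N+1}}-1
\le\left(1+\frac1{25q}\right)^{2q}-1<0.1,
\]
where we used $\binom qi\le(3q/i)^i$ and $(i/q)^i\le i/q$. So with probability at least
$0.9$, the hypothesis of Proposition~\ref{prop:tower}(B) holds for
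$\delta:=(4d)^{-1/\eta}$.

Fix an outcome with all three properties, and apply Proposition~\ref{prop:tower} to
$\Gamma_0$ with $D:=2d$. Parts (A) and (C) are immediate. For (B), the function $f_0$
takes values in $[0,1]$ and has mean at least $\tau$ on each side. On each side it is
a convex combination of indicator functions, so the first two properties and
Fact~\ref{fact:hyper} give
\[
\sum_{uv\in E(\Gamma_0)}f_0(u)f_0(v)\ge\sum_{u,v}p_{uv}f_0(u)f_0(v)-\frac{\gamma d|Z|}2
\ge\frac{\gamma d|Z|}2>3(2d)^{5/6}\cdot2|Z| .
\]
Thus Proposition~\ref{prop:tower}(A) applies with $H:=\Gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eps\in(0,1/2)$ and an odd integer $\ell\ge1/\eps$. Implicit constants in this
proof depend only on $\eps$. For every large $k$, we construct a triangle-free graph
$G$ with $\ln v(G)=O(k)$, $\rho(G)\le4/(1-\eps)^3$ and $\chi_f(G)=\Omega(k)$. The
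theorem follows by rescaling $\eps$, decreasing $c$ to cover small $n$, and adding
isolated vertices.

For $b\in[k]$, let
\[
V_b:=\{\pm1\}^k\times[2^k]\times\Int_\ell^b\times\Int_\ell^b .
\]
We write its elements as $(x,z_0,z_1,\dots,z_b,y_1,\dots,y_b)$ and call $x$ the label.
Clearly $\ln\sum_b|V_b|=O(k)$.

Let $J:=\lceil\log_2k\rceil$. For $j\in[J]$, put $\eta_j:=\eps/(8Tj^2)$, and let $d_j$
be the value of $d$ in Lemma~\ref{lem:cube} for $\eta=\eta_j$ and $\tau=8^{-j}$. Choose
the least integers $L_j$ and $\Lambda_j$ such that
\[
Q_j:=\ell^{2L_j}\ge2000(2d_j)^5\quad\text{and}\quad
\ell^{\Lambda_j}\ge(4/\eps)(4d_j)^{1/\eta_j}\exp(16\ln^2Q_j).
\]
Then $\ln d_j=O(j^3)$, $L_j=O(j^3)$ and $\Lambda_j=O(j^6)$. As $k$ is large,
Lemma~\ref{lem:cube} applies with $N=k$, $q=2^k\ell^{\Lambda_j}$ and $Q=Q_j$. It gives a
tower of bigraphs $\Gamma^j_r$ on sets $Z^j_r$. We identify $Z^j_r$ with the set of
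tuples
\[
(x,z_0,z_1,\dots,z_{\Lambda_j+rL_j},y_1,\dots,y_{rL_j}),
\]
so that each lift adds $L_j$ coordinates $z_i$ and $L_j$ coordinates $y_i$. For
$b\ge\Lambda_j+rL_j$, forgetting coordinates defines a map $\pi^j_r:V_b\to Z^j_r$.

For $b\ge\Lambda_j$, let $r_j(b):=\lfloor(b-\Lambda_j)/L_j\rfloor$, and define the
\emph{window}
\[
U_j(b):=\{r_j(b)L_j+1,\dots,b\}.
\]
It has fewer than $\Lambda_j+L_j$ elements. For $\Lambda_j\le b<c$ and $r:=r_j(b)$, we
join $u\in V_b$ and $v\in V_c$ by an edge of \emph{class $j$} if
\begin{itemize}
\item $\pi^j_r(u)^-$ and $\pi^j_r(v)^+$ are adjacent in $\Gamma^j_r$, and
\item $y_i(u)-y_i(v)=\pm1$ for every $i\in U_j(b)$.
\end{itemize}
The two conditions involve disjoint sets of coordinates. Let $G$ be the graph with
levels $V_1,\dots,V_k$ and the edges of all classes $j\in[J]$. The labels of adjacent
vertices agree in fewer than $k/3$ coordinates, while among any three labels, some two
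agree in at least $k/3$ coordinates. So $G$ is triangle-free.

\begin{claim}
$\rho(G)\le4/(1-\eps)^3$.
\end{claim}
\begin{proof}
Given $X$, take $m$ and $X'$ from Observation~\ref{obs:levels}. For $j\in[J]$, put
$t_j:=\lceil m/L_j\rceil$. Let $X_j$ be the set of vertices of $X'$ on which
$\pi^j_{t_j}$ is defined, and let $S_j\subseteq Z^j_{t_j}$ be its image. We have
$2|S_j|\le4|V_m|/\eps$ and $|Z^j_{t_j}|\ge\ell^{\Lambda_j}|V_m|$. By the choice of
$\Lambda_j$ and Lemma~\ref{lem:cube}(C), we can orient
$\Gamma^j_{t_j}[S_j^-\cup S_j^+]$ with out-degrees at most $T$.

Choose, uniformly and independently, a coordinate $i\in[k]$, a sign $s$, and a maximum
independent set $C$ of the cycle $\Int_\ell$. Call an edge \emph{faulty} if the labels
of its ends agree in coordinate $i$. Call $v\in X'$ \emph{spoiled} if, for some $j$
with $v\in X_j$, a faulty edge of the $j$-th oriented graph leaves one of the two copies
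of $\pi^j_{t_j}(v)$. This depends only on $i$, and by Lemma~\ref{lem:cube}(A) it has
probability at most $\sum_j2T\cdot2\eta_j\le\eps$. Let
\[
I:=\{v\in X':v\text{ is not spoiled},\ x_i(v)=s,\ y_m(v)\in C\}.
\]
Then $\Ex|I|\ge(1-\eps)\cdot\frac12\cdot\frac{\ell-1}{2\ell}\cdot|X'|\ge(1-\eps)^3|X|/4$.

Suppose that an edge of class $j$ joins $u\in I\cap V_b$ to $v\in I\cap V_c$, where
$m\le b<c$. If $m\in U_j(b)$, then $y_m(u)$ and $y_m(v)$ are adjacent on the cycle,
contrary to the choice of $C$. Otherwise $m\le r_j(b)L_j$, so $r_j(b)\ge t_j$ and
$u,v\in X_j$. Then $uv$ projects to a faulty edge of the $j$-th oriented graph, and $u$
or $v$ is spoiled. Hence $I$ is independent.
\end{proof}

\begin{claim}
$\chi_f(G)=\Omega(k)$.
\end{claim}
\begin{proof}
Let $I$ be independent, and let $a_b:=|I\cap V_b|/|V_b|$. Put $\theta:=\ell/(\ell+1)$
and $h_j:=\lceil2^{\theta j}j\ln2\rceil\le4^j$. We show that for every $j\in[J]$, fewer
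than $(h_j+1)(\Lambda_j+L_j)$ indices $b$ satisfy $a_b\ge2^{1-j}$.

Suppose not, and write $\tau:=2^{-j}$ and $h:=h_j$. Taking every
$(\Lambda_j+L_j)$-th of these indices, we find $\Lambda_j\le b_1<\dots<b_h<c$ whose
windows are pairwise disjoint. Let $b$ be one of $b_1,\dots,b_h$. The \emph{$b$-word} of
a vertex is $(y_i)_{i\in U_j(b)}$. Let $P_b$ be the set of words $\omega$ such that $I$
has density at least $\tau$ among the vertices of $V_b$ with $b$-word $\omega$. As
$a_b\ge2\tau$, the set $P_b$ has density at least $\tau$. By
Proposition~\ref{prop:cycle}, the set $P'_b:=P_b+\{\pm1\}^{U_j(b)}$ has density at least
$\tau^\theta$.

For every $\omega'\in P'_b$, the density of $I$ among the vertices of $V_c$ with
$b$-word $\omega'$ is less than $\tau^3$. Indeed, pick $\omega\in P_b$ with
$\omega'-\omega\in\{\pm1\}^{U_j(b)}$. If the assertion failed, then the vertices of
$I\cap V_b$ with $b$-word $\omega$ and those of $I\cap V_c$ with $b$-word $\omega'$
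would both have images of density at least $\tau^3=8^{-j}$ under $\pi^j_{r_j(b)}$. By
Lemma~\ref{lem:cube}(B), an edge of class $j$ would join them.

The $h$ words of a uniformly random vertex of $V_c$ are independent, because the
windows are disjoint. Therefore
\[
a_c\le h\tau^3+(1-\tau^\theta)^h<\tau+\tau,
\]
which contradicts the choice of $c$.

Grouping the values $a_b$ into dyadic intervals, we conclude that
\[
\sum_{b=1}^k a_b\le2^{1-J}k+\sum_{j=1}^J2^{2-j}(h_j+1)(\Lambda_j+L_j)
\le2+\sum_{j\ge1}O\left(j^72^{-(1-\theta)j}\right)=O(1).
\]
The claim follows from Observation~\ref{obs:levels}.
\end{proof}
The two claims complete the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
The upper bounds follow from~\eqref{eq:greedy}, and Theorem~\ref{thm:main} gives
$g(n)=\Omega(\log n)$. For the remaining lower bound we use joins, as
in~\cite{bib:blmnpv}. Let $r:=\lfloor P/5\rfloor$, and let $H$ be the graph of order
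$\lfloor n/r\rfloor\ge2n/P$ given by Theorem~\ref{thm:main} for $\eps=1$. Let $G$ consist
of $r$ disjoint copies of $H$ with all edges between different copies. Every
$X\subseteq V(G)$ has at least $|X|/r$ vertices in some copy, so $\rho(G)\le5r\le P$.
Every independent set lies in a single copy, so
$\chi_f(G)\ge r\chi_f(H)=\Omega(P\log(2n/P))$. Finally, add isolated vertices to reach
order $n$.
\end{proof}

\section{Concluding remarks}\label{sec:outro}
For every fixed $P>4$, the largest fractional chromatic number of an $n$-vertex graph
with Hall ratio at most $P$ has order $\log n$. For $2<P\le4$, our bounds determine it
only up to a factor $O((\log\log n)^4)$. We were not able to obtain the conclusions of
Theorems~\ref{thm:two} and~\ref{thm:main} in a single graph.

\begin{question}
Is it true that for every $\eps>0$ there are $n$-vertex graphs with
$\rho(G)\le2+\eps$ and $\chi_f(G)=\Omega(\log n)$?
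\end{question}

The constant $4$ in Theorem~\ref{thm:main} arises because we intersect two sets of
density about $1/2$, one defined by the label and one by the coordinate $y_m$. In
Theorem~\ref{thm:two}, a single set plays both roles.

Our constant in the lower bound on $g(n)$ is very small, while~\eqref{eq:greedy} gives
$g(n)\le\ln n+2$.

\begin{question}
Is $g(n)=(1+o(1))\ln n$?
\end{question}

\begin{thebibliography}{99}
\bibitem{bib:as}
N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{bib:bl}
Y.~Bilu and N.~Linial, Lifts, discrepancy and nearly optimal spectral gap,
\emph{Combinatorica} 26 (2006), 495--519.

\bibitem{bib:bint}
V.~Bitonti, F.~Illingworth, P.~Noohi and J.~Tan, Hypergraphs with the smallest Hall
ratio are still hard to colour, arXiv:2610.20562.

\bibitem{bib:blmnpv}
A.~Blumenthal, B.~Lidick\'y, R.~R. Martin, S.~Norin, F.~Pfender and J.~Volec,
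Counterexamples to a conjecture of Harris on Hall ratio, \emph{SIAM J. Discrete Math.}
36 (2022), 1678--1686.

\bibitem{bib:dow}
Z.~Dvo\v{r}\'ak, P.~Ossona de Mendez and H.~Wu, 1-subdivisions, the fractional
chromatic number and the Hall ratio, \emph{Combinatorica} 40 (2020), 759--774.

\bibitem{bib:fr}
P.~Frankl and V.~R\"odl, Forbidden intersections, \emph{Trans. Amer. Math. Soc.} 300
(1987), 259--286.

\bibitem{bib:harris}
D.~G. Harris, Some results on chromatic number as a function of triangle count,
arXiv:1604.00438 (early versions).

\bibitem{bib:jlr}
S.~Janson, T.~\L{}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{bib:jss}
B.~Janzer, R.~Steiner and B.~Sudakov, Chromatic number and regular subgraphs, arXiv
preprint, 2024.

\bibitem{bib:mcdiarmid}
C.~McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics
1989}, Cambridge University Press, 148--188.

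\bibitem{bib:morss}
E.~Mossel, R.~O'Donnell, O.~Regev, J.~E. Steif and B.~Sudakov, Non-interactive
correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner
inequality, \emph{Israel J. Math.} 154 (2006), 299--336.

\bibitem{bib:odonnell}
R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{bib:prs}
L.~Pyber, V.~R\"odl and E.~Szemer\'edi, Dense graphs without 3-regular subgraphs,
\emph{J. Combin. Theory Ser. B} 63 (1995), 41--54.

\bibitem{bib:steiner}
R.~Steiner, Fractional chromatic number vs.\ Hall ratio, arXiv:2411.16465.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:lift}}\label{app}
Choose the permutations $\sigma_e$ uniformly and independently. Given sets
$S_x\subseteq[Q]$ for all vertices $x$, and an edge $e=xy$, let
\[
\Delta_e:=|\sigma_e(S_x)\cap S_y|-|S_x||S_y|/Q .
\]
Note that $|\Delta_e|\le\min\{|S_x|,|S_y|\}$. For $t\in[D]$ and $\beta:=t^{-1/3}$, call
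$e$ \emph{$t$-bad} if $|\Delta_e|>\beta(|S_x|+|S_y|)$. For a connected subgraph $F$ with
$m\ge1$ edges, let $\mathcal A_F$ be the event that, for some $t\in[D]$ and some sets
$S_x$, all edges of $F$ are $t$-bad and $F$ has minimum degree at least $16t^{2/3}$. We
first show that all these events can be avoided.

Fix $t$, an edge $e=xy$ and non-empty sets $S_x,S_y$, and put $s:=|S_x|+|S_y|$. The
variable $Y:=|\sigma_e(S_x)\cap S_y|$ is hypergeometric, with mean $\mu\le s^2/(4Q)$ and
variance at most $\mu$. By Chebyshev's inequality, $e$ is $t$-bad with probability at
most $1/(4\beta^2Q)$. We also have Chernoff's bound
\[
\Pr[|Y-\mu|\ge\lambda]\le2\exp(-\mu\varphi(\lambda/\mu)),
\]
where $\varphi(z):=(1+z)\ln(1+z)-z\ge\frac z2\ln(1+z)$; see~\cite[Theorems~2.1
and~2.10]{bib:jlr}. Let $\psi(s):=s\ln(1+4Q/s)$, which is increasing in $s$. Since
$\ln(1+4\beta Q/s)\ge\beta\ln(1+4Q/s)$, the edge $e$ is $t$-bad with probability at most
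$2\exp(-\beta^2\psi(s)/2)$. Taking the geometric mean of the two bounds gives
\[
\Pr[e\text{ is $t$-bad}]\le(D/Q)^{1/2}
\exp\left(-\frac{\beta^2}8\bigl(\psi(|S_x|)+\psi(|S_y|)\bigr)\right).
\]
If $F$ has minimum degree at least $16/\beta^2$, then for fixed sets, all its edges are
$t$-bad with probability at most $(D/Q)^{m/2}\prod_{x\in V(F)}\exp(-2\psi(|S_x|))$. The
sets at the ends of a bad edge are non-empty. As $\binom Qs\le\exp(\psi(s))$, we have
\[
\sum_{s=1}^Q\binom Qs\exp(-2\psi(s))\le Q\exp(-\psi(1))<1 .
\]
Summing over all sets and all $t$ therefore yields
$\Pr[\mathcal A_F]\le D(D/Q)^{m/2}\le(36D)^{-m}$.

The event $\mathcal A_F$ depends only on the permutations on $E(F)$. Each edge lies in
at most $(6D)^m$ connected subgraphs with $m$ edges. So the numbers
$\kappa_F:=(24D)^{-|E(F)|}$ sum to at most $1/3$ over the subgraphs containing a given
edge, and
\[
\kappa_F\prod_{F':\,E(F')\cap E(F)\ne\emptyset}(1-\kappa_{F'})\ge(24D)^{-m}(2/3)^m\ge\Pr[\mathcal A_F].
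\]
By the local lemma~\cite[Lemma~5.1.1]{bib:as}, there is a lift for which no
$\mathcal A_F$ occurs. In this lift, for all $t\in[D]$ and all choices of the sets, the
$t$-bad edges form a $16t^{2/3}$-orientable graph.

Now let $w$ be $t$-flat, and let $\nu$ be the measure giving each vertex $(x,l)$ of the
lift the mass $w(x)$. Write $B_w(f)=B(f^-,f^+)$, where $f^-$ and $f^+$ are the
restrictions of $f$ to the two sides and $B$ is bilinear. Let $S$ and $S'$ be subsets
of the two sides of the lift. They determine sets $S_x$, and
$B(1_S,1_{S'})=\sum_e w(e)\Delta_e$. The edges that are not $t$-bad contribute at most
$\beta(\nu(S)+\nu(S'))$ in absolute value. Charging each $t$-bad edge to its tail shows
that the other edges contribute at most $(16t^{2/3}/t)(\nu(S)+\nu(S'))$. Hence
\[
|B(1_S,1_{S'})|\le\min\left\{\nu(S),\ \nu(S'),\ 17\beta(\nu(S)+\nu(S'))\right\}.
\]
If $f\ge0$, then
\[
B_w(f)=\int_0^\infty\!\!\int_0^\infty B\left(1_{\{f^->a\}},1_{\{f^+>b\}}\right)da\,db .
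\]
Put $\zeta:=\sqrt{17\beta}$. Use the first bound where $b\le\zeta a$, the second where
$a\le\zeta b$, and the third elsewhere. Since
$\int_0^\infty2a\,\nu(\{f>a\})\,da=\int f^2\,d\nu$, we obtain
\[
|B_w(f)|\le\left(\frac\zeta2+\frac{17\beta}{2\zeta}\right)\int f^2\,d\nu=\zeta\int f^2\,d\nu .
\]
For general $f$, splitting $f^-$ and $f^+$ into positive and negative parts loses a
factor of $2$. As $2\zeta<9t^{-1/6}$, the lemma follows.\qed

\end{document}
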